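\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Cov}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Correlation and recursive feature elimination in random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recursive Feature Elimination (RFE) fits a random forest, discards the variable with the smallest permutation importance, and starts again. It is a standard way of selecting among correlated predictors, but the case for it has rested mainly on population calculations and simulations. We prove finite-sample guarantees for RFE with bootstrapped CART trees of limited depth $D$ and the usual out-of-bag importance. The sample size needed is logarithmic in the number $p$ of predictors. For every distribution with a bounded response, one elimination among $m$ variables costs at most the inefficiency of CART plus $4D/m$ and a sampling error. In latent factor models with binary measurements, RFE reaches any prescribed excess risk with a number of variables that depends neither on $p$ nor on the sizes of the correlated blocks. This remains true for the default choice $m_{try}=\sqrt p$. In the same models, ranking the variables only once can require a third of all the predictors.
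\end{abstract}

\section{Introduction}

In genomics, imaging and signal processing, the same piece of information is often recorded by many predictors. The aim of variable selection is then to find a small set of variables which predicts about as well as the full set. There may be many such sets, and no single variable needs to belong to all of them.

A common approach ranks the variables by the permutation importance of a random forest \citep{breiman}. Non Recursive Feature Elimination (NRFE) computes this ranking once. Recursive Feature Elimination (RFE), introduced for support vector machines by \citet{guyon}, computes it again after each removal. \citet{svetnik} preferred NRFE on a real dataset. \citet{tolosi} observed that importances shrink in large groups of correlated predictors. \citet{gms} explained this effect by computing the theoretical importance in additive and Gaussian models. They argued from their formulas and from simulations that RFE should be preferred, because the importance of a variable recovers as its competitors disappear. Whether the empirical algorithm has this property was not proved.

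Later theory has mostly concerned the value of the importance in a single forest. \citet{ramosaj} treat independent predictors. \citet{benard} find the limit of the importance in fixed dimension, for a density bounded above and below. This assumption matters because a permutation makes the trees extrapolate \citep{hooker}, and it excludes strongly redundant predictors. As for the recursive algorithm, \citet{dasgupta} prove consistency for kernel machines with a different elimination criterion. \citet{xia} study a forest version which is preceded by a marginal screening, and they assume that the forest is consistent. We know of no guarantee for RFE with random forests which allows redundant predictors. Three difficulties arise. The importances need not be close to their theoretical values. The same out-of-bag data are used at each of the $p$ steps, which creates a selection bias \citep{ambroise}. Finally, when $m_{try}=\sqrt p$, the first forests almost never see a given variable.

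This paper makes three contributions. First, we bound the cost of every step of RFE, with no assumption on the dependence between the predictors (Theorem~\ref{th:step}). The proof does not estimate the theoretical importance. It uses only the fact that the \emph{smallest} importance is small. Secondly, we bound the cost of the whole path for blocks of noisy measurements, which is the situation that motivated \citep{gms}. For binary measurements we cover every $m_{try}$ that tends to infinity (Theorem~\ref{th:blocks}). The main new step is an analysis of the variables that are offered to a tree but not used by it. Thirdly, we prove that recursion is necessary: NRFE fails in the same models, and so does any scheme whose first step removes a fixed fraction of the variables. Our control of the prediction error of CART is taken from \citet{kt}.

Section~\ref{sec:rf} defines the forests. Section~\ref{sec:imp} studies the importance of correlated variables in one forest, and Section~\ref{sec:algo} contains the results on the selection algorithms. All proofs are in the Appendix.

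\section{Random forests and variable importance measures}
\label{sec:rf}

We observe $n$ independent copies of $(\X,Y)$, where $\X\in\R^p$ and $n,p\ge2$. Except in Corollary~\ref{cor:gauss}, we assume that $|Y|\le1$. Put $f(\X)=\E[Y|\X]$ and $R(h)=\E(Y-h(\X))^2$. The symbols $\V$ and $\Cov$ stand for variance and covariance. For $A\subset[p]=\{1,\dots,p\}$, let $R_*(A)$ be the smallest risk of a function of $\X_A$. Let $R_D(A)\ge R_*(A)$ be the infimum of the risk over trees of depth at most $D$ that split only on $A$.

A forest on a set $A$ of $m$ variables is the average of $M$ trees, grown independently given the data. Each tree uses a bootstrap sample of size $n$, called in-bag. At each node of level $d<D$, a uniform random subset of $m_{try}=q(m)$ variables of $A$ is \emph{offered}. Among the splits on these variables that leave in-bag points on both sides, the tree chooses the one that most reduces the in-bag sum of squares. Thresholds are midpoints, and ties between variables are broken uniformly at random. A node with no such split, or with constant in-bag responses, passes unchanged to the next level. The leaves, at level $D$, predict their in-bag mean. For $Y\in\{0,1\}$ this is splitting by the Gini index.

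For a tree $T$, let $\hat I_j(T)$ be the increase in its mean squared out-of-bag error when the out-of-bag values of $X_j$ are permuted uniformly at random. It is set to zero if no point is out-of-bag. The permutation importance $\hat I_j$ is the average of $\hat I_j(T)$ over the forest. Let $\X_{(j)}$ be $\X$ with $X_j$ replaced by a copy independent of $(\X,Y)$. The population version of $\hat I_j(T)$ is
\[
I_j(T)=\E\big(Y-T(\X_{(j)})\big)^2-R(T),
\]
where the tree is held fixed.

Throughout, $\delta\in(0,1/2)$, the letter $C$ denotes universal constants, and
\[
\theta=\min_{m\le p}\frac{q(m)}m,\qquad \Lambda=D\log(np)+\log\frac M\delta,\qquad
\xi=C_0\bigg(2^D\sqrt{\frac\Lambda n}+\sqrt{\frac{\log(p/\delta)}{\theta M}}\bigg).
\]
Here $C_0$ is a sufficiently large universal constant. The quantity $\xi$ collects the sampling and Monte Carlo errors. For fixed $D$ and a suitable $M$, it is small as soon as $n$ is a large multiple of $\log p$.

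\section{Permutation importance of correlated variables}
\label{sec:imp}

Two elementary inequalities hold however a tree extrapolates.

\begin{prop}\label{prop:basic}
Let $T$ be a tree of depth at most $D$ on $A$, with values in $[-1,1]$. Then
\[
\sum_{j\in A}\hat I_j(T)\le4D,\qquad\text{and}\qquad I_j(T)\ge R_D(A\setminus j)-R(T)\quad\text{for all }j\in A.
\]
\end{prop}
\begin{proof} See Appendix~\ref{app:basic}. \end{proof}

The first inequality is the analogue of the bound on influences by query probabilities for Boolean decision trees (see \citep{osss}). The second compares the importance with a leave-one-covariate-out criterion \citep{lei}. Together they show that, in an accurate forest on many variables, the last variable of the ranking is dispensable.

To quantify accuracy, call a \emph{box} a finite intersection of sets $\{x_j\le t\}$ and $\{x_j>t\}$. For a box $Q$ of positive probability, let $\Delta(Q,j)$ be the supremum over $t$ of the variance of $Y$ explained by $\one\{X_j\le t\}$, conditionally on $\X\in Q$. Put $\Delta(Q,A)=\max_{j\in A}\Delta(Q,j)$. For a square integrable function $h$, let $V_A(h)$ be the smallest $V\in[0,\infty]$ such that
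\begin{equation}\label{eq:V}
\V[Y|Q]-\E[(Y-h(\X))^2|Q]\le V\sqrt{\Delta(Q,A)}
\end{equation}
for all such boxes on the variables of $A$. The risk that CART can guarantee on $A$ is
\[
\Phi(A)=\inf_h\bigg\{R(h)+\frac{|A|}{q(|A|)}\,\frac{V_A(h)^2}{D}\bigg\}.
\]

\begin{prop}[\citet{kt}]\label{prop:kt}
If $h(\mathbf x)=\sum_{j\in A}h_j(x_j)$, then $V_A(h)\le\sum_j\mathrm{TV}(h_j)$ for every distribution of $\X$, where $\mathrm{TV}$ is the total variation.
\end{prop}
\begin{proof} See Appendix~\ref{app:basic}. \end{proof}

Interactions are allowed as well. The sufficient impurity decrease condition of \citet{chi}, namely $\V[f(\X)|Q]\le\alpha\Delta(Q,A)$ for all boxes, gives $V_A(f)\le\sqrt\alpha$.

We next compute the empirical importance of exact copies.

\begin{prop}\label{prop:copies}
Let $Y=\beta_1Z_1+\beta_2Z_2$, where $Z_1,Z_2$ are independent fair bits, $\beta_1,\beta_2>0$ and $\beta_1+\beta_2\le1$. Let the predictors be $r_1\ge1$ copies of $Z_1$ and $r_2\ge1$ copies of $Z_2$. Let $\rho$ be the probability that an offer misses one of the two groups. If $D\ge2$, $n\ge C\Lambda$ and $M\ge p\log(p/\delta)$, then with probability at least $1-\delta$, every copy $j$ of $Z_\ell$, $\ell=1,2$, satisfies
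\begin{equation}\label{eq:copies}
\Big|r_\ell\hat I_j-\frac{\beta_\ell^2}2\Big|\le C\bigg(\rho+\sqrt{\frac\Lambda n}+\sqrt{\frac{p\log(p/\delta)}M}\bigg).
\end{equation}
\end{prop}
\begin{proof} See Appendix~\ref{app:copies}. \end{proof}

The importance of one of $r$ copies is thus of order $1/r$. Proposition~3 of \citep{gms} gives the order $1/r^2$ for the theoretical importance as the correlation tends to one. An analysis of RFE therefore cannot simply substitute one quantity for the other.

\section{Wrapper algorithms for variable selection}
\label{sec:algo}

The RFE algorithm starts from $A_p=[p]$. For $m=p,p-1,\dots,1$, it proceeds as follows:
\begin{enumerate}
\item Grow a forest $F_m$ on $A_m$, with the same data and new randomization.
\item Compute $\hat I_j$ for all $j\in A_m$.
\item Obtain $A_{m-1}$ by removing a variable with the smallest $\hat I_j$.
\end{enumerate}
The set of size $k$ selected by NRFE consists of the $k$ most important variables in $F_p$.

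\subsection{Arbitrary dependence}

\begin{theorem}\label{th:step}
For every distribution with $|Y|\le1$, with probability at least $1-\delta$, the following hold for all $m\le p$:
\[
R(F_m)\le\Phi(A_m)+\xi,\qquad\qquad R_D(A_{m-1})\le\Phi(A_m)+\frac{4D}m+\xi .
\]
Moreover, the out-of-bag error of every tree along the path is within $\xi$ of its risk.
\end{theorem}
\begin{proof} See Appendix~\ref{app:step}. \end{proof}

Hence a variable $j$ cannot be removed from $A_m$ when $R_D(A_m\setminus j)$ exceeds $\Phi(A_m)$ by more than $4D/m+\xi$. This protection is relative to the \emph{current} set, so a redundant variable acquires it when its substitutes are gone.

\begin{cor}\label{cor:gap}
Let $\gamma>0$, and call $A$ sufficient if $\Phi(A)\le R(f)+\gamma/2$. Assume that $[p]$ is sufficient, and that $R_D(A)\ge R(f)+\gamma$ whenever $A$ is not. If $\xi\le\gamma/4$, then with probability at least $1-\delta$, the set $A_k$ is sufficient for every $k\ge16D/\gamma$.
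\end{cor}
\begin{proof} See Appendix~\ref{app:step}. \end{proof}

\paragraph{Case 1: A sparse additive model.}
Let $f(\mathbf x)=\sum_{j\in S}f_j(x_j)$ with $\sum_j\mathrm{TV}(f_j)\le V$. Assume that $R_*([p]\setminus j)\ge R(f)+\gamma$ for all $j\in S$, and take $D=\lceil2V^2/(\theta\gamma)\rceil$. The sufficient sets are exactly those containing $S$. So RFE keeps $S$ down to $16D/\gamma$ variables, from $n\ge C(V,\gamma,\theta)\log(p/\delta)$ observations. The relevant variables need no marginal association with $Y$, and the other predictors need no density or eigenvalue condition. The order $\log p$ is optimal: if the predictors are independent fair bits and $Y$ is one of them, each observation gives at most one bit of information on its index.

\paragraph{Case 2: Many sufficient sets.}
Add to Case~1 any number of strictly increasing transforms of any of the predictors. Every leave-one-covariate-out importance may now be zero. A set is sufficient exactly when it contains a version of each variable of $S$, and the same conclusion holds with the same constants.

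\subsection{Blocks of noisy measurements}

When the predictors are noisy, every removal has a small cost and the gap of Corollary~\ref{cor:gap} disappears. Consider a partition $B_0,B_1,\dots,B_L$ of $[p]$ and real latent variables $Z_1,\dots,Z_L$. We assume that:
\begin{itemize}
\item[(M1)] The vectors $\X_{B_0}$, $(Z_1,\X_{B_1}),\dots,(Z_L,\X_{B_L})$ are independent, and $\E[Y|\mathbf Z,\X]=\beta_0+\sum_{\ell\ge1}\beta_\ell Z_\ell$.
\item[(M2)] For $\ell\ge1$, the variables of $B_\ell$ take values in $\{0,1\}$ and are independent given $Z_\ell$. Each function $\psi_j(z)=\Pb[X_j=1|Z_\ell=z]$ is monotone and satisfies $|\psi_j(z)-\psi_j(z')|\ge b|z-z'|$ on the support of $Z_\ell$, for some $b>0$.
\end{itemize}
The number of blocks, their sizes, the laws of the factors and the law of $\X_{B_0}$ are arbitrary. Taking $\psi_j(z)=z$ gives the equicorrelated blocks of \citep{gms}, with any correlation in $(0,1]$. Put $V=\sum_{\ell\ge1}|\beta_\ell|/(2b)$ and $\underline q_k=\min_{k<m\le p}q(m)$.

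\begin{theorem}\label{th:blocks}
Under (M1) and (M2), with probability at least $1-\delta$, for all $1\le k<p$,
\[
R_*(A_k)-R(f)\le V\bigg(\min\Big\{\frac{V^2}{\theta D},\ \frac{18V}{D^{1/10}}+\frac4{\underline q_k}\Big\}+\frac{4D}k+\xi\bigg)^{1/2}
\]
and $R(F_k)\le R_*(A_k)+kV^2/(q(k)D)+\xi$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:blocks}. \end{proof}

\paragraph{Case 3: $q(m)\ge m/3$.}
This includes the usual regression default and bagging. With $D=\lceil\sqrt k\rceil$ and $\xi\le1$, the excess risk of $F_k$ is at most $C(V)(k^{-1/4}+\sqrt\xi)$.

\paragraph{Case 4: $q(m)=\lceil\sqrt m\rceil$.}
This is the square-root rule used in \citep{gms}. A path of the first forest is offered a given variable with probability at most $Dq(p)/p$, so this forest may be useless for prediction. Nevertheless, with $k=\lceil D^{3/2}\rceil$ and $\xi\le1$, the excess risk of $F_k$ is at most $C(V)(D^{-1/20}+\sqrt\xi)$. In particular, if $V$ is bounded and $\log p=o(n)$, then RFE with $M=np$ trees is consistent with a number of selected variables that grows arbitrarily slowly.

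\medskip
The next two results concern continuous predictors. The first covers Gaussian blocks such as those of Experiment~5 in \citep{gms}, and is useful when $\theta$ is bounded below.

\begin{cor}\label{cor:gauss}
Let $X_j=\sqrt{c_j}Z_\ell+\sqrt{1-c_j}\,e_j$ for $j\in B_\ell$, $\ell\ge1$, with $0<c\le c_j\le1$. Let $Y=\sum_\ell\beta_\ell Z_\ell+\sigma e_0$ have variance one. The $Z_\ell$ and $e_j$ are independent standard Gaussian variables, independent of $\X_{B_0}$. Put $V=\sum_\ell|\beta_\ell|/\sqrt c$. With probability at least $1-2\delta$, for all $1\le k<p$,
\[
R_*(A_k)-R(f)\le CV\bigg(\frac{V^2\log(2D)}{\theta D}+\Big(\frac Dk+\xi\Big)\log\frac n\delta\bigg)^{1/2}.
\]
\end{cor}
\begin{proof} See Appendix~\ref{app:gauss}. \end{proof}

The second allows a small $m_{try}$ and any dependence inside the blocks. It shows that RFE never loses an informative block.

\begin{prop}\label{prop:last}
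Assume that the vectors $\X_{B_\ell}$ are independent and that $f(\mathbf x)=\sum_\ell f_\ell(\mathbf x_{B_\ell})$. Let $1\le k<p$ and $\gamma>18D^{-1/10}+2/\underline q_k+2D/k+\xi$. With probability at least $1-\delta$, the set $A_k$ meets every nonempty block all of whose variables satisfy $\Delta(\R^p,j)\ge\gamma$.
\end{prop}
\begin{proof} See Appendix~\ref{app:last}. \end{proof}

\subsection{Recursion is necessary}

The model of Proposition~\ref{prop:copies} satisfies (M1) and (M2) with $b=1$. Take $\beta_1=1/2$, and let the right-hand side of \eqref{eq:copies} tend to zero. For groups of size proportional to $p$, this happens when $q(p)\to\infty$, $\Lambda=o(n)$ and $p\log p=o(M)$. Each of the following statements then holds eventually with probability at least $1-\delta$.

\paragraph{Case 5: NRFE.}
Take $\beta_2=1/2$ and $r_1=\lfloor p/3\rfloor$. The importances are asymptotic to $3/(8p)$ in the first group and $3/(16p)$ in the second. So every set of size at most $p/3$ selected by NRFE misses $Z_2$, and loses half of the variance of $Y$. In contrast, let $q(m)\to\infty$ and let $D$ be a large constant. Since $R_*$ only takes the values $0$, $1/16$ and $1/8$, Theorem~\ref{th:blocks} shows that RFE reaches $R_*(A_k)=0$ with a constant $k$.

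\paragraph{Case 6: Elimination in batches.}
Fix $\alpha\in(0,1/2]$, and take $r_2=\lfloor\alpha p\rfloor$ and $\beta_2^2=\alpha/8$. The importances are asymptotic to $1/(16p)$ in the second group and to $1/(8r_1)\ge1/(8p)$ in the first. A first step which removes a fraction $\alpha$ of the variables deletes the whole second group, at a cost $\alpha/32$. The hybrid strategy suggested in \citep{gms}, with a non recursive first phase, is therefore not safe in general.

\paragraph{Case 7: The size of the selected set.}
Take $q(m)=m$, $\gamma\le1/32$, $\beta_2^2=4\gamma$, $r_2=1$ and $r_1=\lfloor1/(32\gamma)\rfloor$. Corollary~\ref{cor:gap} applies with the gap $\gamma$ if $D\ge2/\gamma$. The only copy of $Z_2$ has limiting importance $2\gamma$, against at least $4\gamma$ for the others, so RFE removes it first. Thus $16D/\gamma$ cannot be replaced by a quantity smaller than $1/(32\gamma)$.

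\section{Conclusion}

We have proved the advantage of RFE over NRFE that \citet{gms} observed for correlated predictors. It holds for the empirical algorithm, in high dimension, and without any control of the extrapolation caused by the permutations. It comes from the fact that RFE only trusts the last position of each ranking.

The results have limits. They concern trees of limited depth, and not the fully grown trees of most implementations. The sample size is exponential in $D$, and the constants and exponents are not meant for practical tuning. For general distributions, Theorem~\ref{th:step} bounds each step but does not exclude the accumulation of many small losses. We rule this out under a gap condition and in the block models. Doing so for predictors sampled on a fine grid of a continuous process remains open.

\appendix
\section{Proofs}

If $\xi>4$, Theorem~\ref{th:step} and Proposition~\ref{prop:last} are trivial, and so is Theorem~\ref{th:blocks} (see the bound $\kappa\le1$ in its proof). We therefore assume that $\xi\le4$ in their proofs. We write $P(Q)=\Pb[\X\in Q]$ and ignore boxes of probability zero in conditional expressions.

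\subsection{Proofs of Propositions~\ref{prop:basic} and~\ref{prop:kt}}
\label{app:basic}

Changing the coordinate $j$ of a point changes its prediction only if the path of the original point splits on $j$. A path splits on at most $D$ variables, and the losses lie in $[0,4]$. Averaging over the out-of-bag points gives the first inequality of Proposition~\ref{prop:basic}. For the second, condition on the independent copy of $X_j$. Then $T(\X_{(j)})$ is a tree of depth at most $D$ on $A\setminus j$.

For Proposition~\ref{prop:kt}, we recall the argument of \citep{kt}. Work conditionally on $Q$. Since $\E(Y-h)^2\ge\V[Y-h]$, the left-hand side of \eqref{eq:V} is at most $2\Cov[Y,h]$. The variance explained by an indicator $W$ is $\Cov[Y,W]^2/\V[W]\ge4\Cov[Y,W]^2$. Hence $|\Cov[Y,W]|\le\frac12\sqrt{\Delta(Q,A)}$ when $W$ indicates a half-line in a variable of $A$. Write $h_j$ as a difference of two monotone functions whose variations add up to $\mathrm{TV}(h_j)$, and write each of them as an integral of the indicators of its level sets. This gives $|\Cov[Y,h_j]|\le\frac12\mathrm{TV}(h_j)\sqrt{\Delta(Q,A)}$, and we sum over $j$. \qed

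\subsection{Uniform deviations along the path}

For each step and each tree, draw in advance the bootstrap indices and one out-of-bag permutation for each $j\in[p]$. These do not depend on the data or on the sets $A_m$.

\begin{lemma}\label{lem:dev}
There is a universal $C_1$ with the following property. Let $\eta=C_1\sqrt{\Lambda/n}$, and assume that $\eta\le1$. Consider the functions $\varphi(\mathbf x,y)=y^a\one_Q(\mathbf x)$, where $a\in\{0,1,2\}$ and $Q$ has at most $D$ constraints. With probability at least $1-\delta/3$, for all steps, trees, $j\in[p]$ and $\varphi$:
\begin{itemize}
\item the in-bag and out-of-bag averages of $\varphi$ are within $\eta$ of $\E\varphi(\X,Y)$;
\item the average over the out-of-bag sample permuted in $j$ is within $\eta$ of $\E\varphi(\X_{(j)},Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The class has at most $H=3(2p(n+1))^D$ restrictions to any $n$ points. We use symmetrization, the maximal inequality for finite classes and the bounded differences inequality \citep{blm}. For at most $n$ i.i.d.\ observations of any law, they give
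\[
\sup_\varphi\Big|\sum_i(\varphi(W_i)-\E\varphi(W_i))\Big|\le2\sqrt{2n\log(2H)}+\sqrt{2ns}
\]
with probability at least $1-e^{-s}$. Take $s=\log(30p^2M/\delta)$, so that this bound is at most $C\sqrt{n\Lambda}$. Apply it to the data, to each bootstrap sample given the data, and to each out-of-bag sample given its indices. The out-of-bag set has expected size at least $n/3$ for $n\ge6$. By bounded differences, its size is at least $n/4$ except with probability $e^{-n/72}\le e^{-s}$.

Now fix a permutation $i\mapsto i'$. The pairs $(i,i')$ with $i'\ne i$ are the edges of disjoint cycles, so they can be divided into three classes of disjoint pairs. Each class yields i.i.d.\ copies of $(\X_{(j)},Y)$, and the bound applies to it. A uniform permutation has at least $r$ fixed points with probability at most $1/r!$. So there are at most $\min(n,Cs)\le C\sqrt{n\Lambda}$ of them, except with probability $e^{-s}$. A union bound over at most $8p^2M$ events completes the proof.
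\end{proof}

We choose $C_0$ so that $100\,\eta2^D\le\xi$. From now on we fix data, bootstrap samples and permutations that satisfy Lemma~\ref{lem:dev}. The remaining randomness consists of the offers and the tie-breaks.

For a tree $T$, let $T^\circ$ have the same partition and the leaf values $\E[Y|Q]$. The gain $G$ of a split of $Q$ into $Q'$ and $Q''$ is $\chi(Q')+\chi(Q'')-\chi(Q)$, where $\chi(Q)=\E[Y\one_Q]^2/P(Q)$. The supremum of $G$ over the splits of $Q$ on $j$ is $P(Q)\Delta(Q,j)$. The tree maximizes the in-bag version $\hat G$. We shall use
\begin{align}
&|\hat I_j(T)-I_j(T)|\le6\eta\times(\text{number of leaves})\le6\eta2^D,\label{eq:devI}\\
&|\hat G-G|\le9\eta,\label{eq:devG}\\
&\E|T(\X)-T^\circ(\X)|\le2\eta2^D,\qquad R(T)\le R(T^\circ)+4\eta2^D.\label{eq:devT}
\end{align}
For \eqref{eq:devI}, write $(y-T)^2=y^2+\sum_Q(v_Q^2-2v_Qy)\one_Q$, where $|v_Q|\le1$ are the leaf values. The term $y^2$ cancels in the importance. The same expansion shows that the out-of-bag error of $T$ is within $4\eta2^D$ of $R(T)$. For \eqref{eq:devG}, note that the partial derivatives of $x^2/z$ are bounded by $2$ and $1$ on the convex cone $|x|\le z$. For \eqref{eq:devT}, use $P(Q)|v_Q-\E[Y|Q]|\le2\eta$, the identity $R(T)-R(T^\circ)=\E(T-T^\circ)^2$, and $|T-T^\circ|\le2$. These bounds hold for all trees at once, so the dependence of $A_m$ on the data plays no role.

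\subsection{Proofs of Theorem~\ref{th:step} and Corollary~\ref{cor:gap}}
\label{app:step}

Condition on the previous steps, and put $A=A_m$ and $\pi=q(m)/m$. Fix $h$ and a finite $V>V_A(h)$. We follow the recursion of \citep{kt}. Let $e_d$ be the risk of the population tree cut at level $d$, minus $R(h)$. Then $e_d=\sum_QP(Q)e(Q)$, where $Q$ ranges over the nodes of level $d$ and $e(Q)$ is the left-hand side of \eqref{eq:V}.

At $Q$, a variable attaining $\Delta(Q,A)$ is offered with probability at least $\pi$. In that case \eqref{eq:devG} gives $G\ge P(Q)\Delta(Q,A)-18\eta$, and in every case $G\ge0$. By \eqref{eq:V} and Jensen's inequality,
\[
\E e_{d+1}\le\E e_d-\pi(\E e_d)_+^2/V^2+18\eta2^d .
\]
So $z_d=\E e_d-18\eta2^d$ satisfies $z_{d+1}\le z_d-\pi(z_d)_+^2/V^2$. If $z_D>0$, then $1/z_{d+1}\ge1/z_d+\pi/V^2$ for all $d<D$. Thus $z_D\le V^2/(\pi D)$ in every case, and
\[
\E R(T^\circ)\le\Phi(A)+18\eta2^D .
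\]
The $M$ trees are conditionally independent and $R(T^\circ)\in[0,1]$. Apply Hoeffding's inequality, a union bound over the steps, and \eqref{eq:devT}. With probability at least $1-\delta/3$, the average risk $\bar R_m$ of the trees of $F_m$ satisfies
\[
\bar R_m\le\Phi(A_m)+22\eta2^D+\xi/2\qquad\text{for all }m.
\]
By convexity, $R(F_m)\le\bar R_m$. If $j$ is the removed variable, Proposition~\ref{prop:basic} and \eqref{eq:devI} give
\[
4D/m\ge\hat I_j\ge R_D(A_{m-1})-\bar R_m-6\eta2^D .
\]
This proves the theorem. In the corollary, suppose that $A_m$ is sufficient and $m>16D/\gamma$. Then $R_D(A_{m-1})<R(f)+\gamma$, so $A_{m-1}$ is sufficient. \qed

\subsection{Variables that are offered but not used}
\label{app:offer}

Fix a step with $A=A_m$ and $q=q(m)\ge2$, and put $\pi=q/m$. The probability that $j$ is offered along the path of a given point is
\begin{equation}\label{eq:lambda}
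\lambda=1-(1-\pi)^D\ge\max\Big(\pi,\frac{\pi D}{1+\pi D}\Big),\qquad\text{so that}\qquad \frac{4D}m\le\lambda\Big(\frac4q+\frac{4D}m\Big).
\end{equation}

We first reduce the problem to expectations. We have $|\hat I_j(T)|\le4$ and $\E|\hat I_j(T)|\le4\lambda$, hence $\E\hat I_j(T)^2\le16\lambda$. With $s=\log(3p^2/\delta)$, Bernstein's inequality bounds $\E\hat I_j-\hat I_j$ by $6\sqrt{\lambda s/M}+6s/M$, except with probability $e^{-s}$. Since $\lambda\ge\theta$, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:bern}
\hat I_j\ge\E\hat I_j-\lambda\xi/2\qquad\text{for all steps and all }j\in A_m.
\end{equation}
The expectation is conditional on the previous steps.

Next, we change the way the offers are drawn. Let $S_0,\dots,S_{D-1}$ be independent uniform $q$-subsets of $A$, and offer $S_d$ at \emph{every} node of level $d$. Along the path of any fixed $\mathbf x$, the offers have the same law as before, so $T(\mathbf x)$ has the same law. The quantity $\hat I_j(T)$ is a sum of terms which each involve a single prediction. Its expectation is therefore unchanged, and we compute it under the new scheme. The whole tree now uses only the variables of $U=\bigcup_dS_d$, and $\Pb[j\in U]=\lambda$.

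Let $Q_d$ be the node of level $d$ that contains an independent test point $\X$. A variable is \emph{free} in a box if the box puts no constraint on it. For $\Gamma\subset A$, let $H(\Gamma)$ be the event that some variable of $\Gamma\cap U$ is free in $Q_D$.

\begin{lemma}\label{lem:offer}
Let $u$ be a nonnegative function of boxes such that $u(Q_0),\dots,u(Q_D)$ is a supermartingale for every fixed tree. Assume that $\Delta(Q,i)\ge u(Q)^2$ whenever $i\in\Gamma$ is free in $Q$. Then, for every $j\in A$,
\[
\E\big[u(Q_D)\one_{H(\Gamma)}\one\{j\in U\}\big]\le18D^{-1/10}\lambda .
\]
\end{lemma}

\begin{proof}
Let $\hat G(Q,S)$ be the largest in-bag gain at $Q$ among the variables of $S$. Put
\[
w_d(S)=\sum_{Q\text{ of level }d}\big(\hat G(Q,S)+9\eta\big),\qquad w_d=w_d(S_d).
\]
The in-bag gains of a tree add up to at most one, so $\sum_dw_d\le2$. By \eqref{eq:devG},
\begin{equation}\label{eq:free}
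P(Q)u(Q)^2\le\hat G(Q,\{i\})+9\eta\qquad\text{if $i\in\Gamma$ is free in }Q.
\end{equation}

We treat two situations together. In the first, $\Gamma'=\Gamma\setminus j$, and $\E'$ is the expectation given the set of levels at which $j$ is offered. In the second, $\Gamma'=\{j\}\subset\Gamma$ and $\E'=\E$. In both, the $S_d$ are independent under $\E'$. Each member of $\Gamma'$ lies in $S_d$ with a probability between $\pi/2$ and $2\pi$. Write $r=|\Gamma'|$, which we may assume positive, and $u_d=u(Q_d)$. We bound $\Theta=\E'[u_D\one_{H(\Gamma')}]$ in two ways. By the supermartingale property, $u_D$ may be replaced by $u_d$ in an upper bound on any event determined by the tree and $Q_d$.

\emph{Rare offers.} Let $L_{d,i}$ be the event that $i\in S_d$ and that $i$ is still free in $Q_{d+1}$. On this event, either another variable was preferred or the node was not split. In both cases $\hat G(Q_d,\{i\})\le\hat G(Q_d,S_d\setminus i)$. By \eqref{eq:free} and the Cauchy--Schwarz inequality, the mean of $u_d\one_{L_{d,i}}$ over $\X$ is at most $\one\{i\in S_d\}\sqrt{w_d(S_d\setminus i)}$.

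The law of $S_d\setminus i$ given $i\in S_d$ can be realized inside a set distributed as $S_d$. To do so, delete $i$ if it is present, and otherwise delete a uniform element other than $j$. Since $w_d(S)$ increases with $S$, we get $\E'[u_d\one_{L_{d,i}}]\le2\pi\,\E'\sqrt{w_d}$. The events $L_{d,i}$, $i\in\Gamma'$, cover $H(\Gamma')$. Hence
\begin{equation}\label{eq:rare}
\Theta\le2r\pi\sqrt{2D}.
\end{equation}

\emph{Frequent offers.} Put $a=D^{-3/5}$ and $N=\lceil D^{1/5}\rceil$, and assume that $r\pi\ge a$. Let $O_d$ be the event that $S_d$ contains a member of $\Gamma'$ which is free in $Q_d$. By \eqref{eq:free},
\begin{equation}\label{eq:budget}
\sum_{d<D}\E'[u_d^2\one_{O_d}]\le2 .
\end{equation}
Let $N_d$ be the number of members of $\Gamma'$ that are not free in $Q_d$, and let $E_d=\{N_d<N_{d+1}\le N\}\subset O_d$. At most $N$ of the events $E_d$ occur, and exactly $N$ occur if $N_D\ge N$. By Cauchy--Schwarz and \eqref{eq:budget},
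\[
\E'[u_D\one\{N_D\ge N\}]\le\frac1N\sum_d\E'[u_d\one_{E_d}]\le\sqrt{2/N}.
\]
Now let $K_d=\{N_d<\min(N,r)\}$. On $K_d$, at least $r/N$ members of $\Gamma'$ are free. Given the past and $\X$, the event $O_d$ then has probability at least $1-(1-\pi/2)^{r/N}\ge a/(4N)$. So \eqref{eq:budget} gives $\sum_d\E'[u_d^2\one_{K_d}]\le8N/a$. Since $K_D\subset K_d$,
\[
\E'[u_D\one_{K_D}]\le\frac1D\sum_{d<D}\E'[u_d\one_{K_d}]\le\sqrt{\frac{8N}{aD}}\le4D^{-1/10}.
\]
On $H(\Gamma')$ we have $N_D<r$, so the last two bounds give $\Theta\le6D^{-1/10}$. By \eqref{eq:rare}, this also holds when $r\pi<a$.

\emph{Conclusion.} The event $\{j\in U\}$ is determined by the conditioning of the first situation. So $\Gamma\setminus j$ contributes at most $6D^{-1/10}\lambda$. Consider $\Gamma'=\{j\}$. If $\pi\ge a$, then $\lambda\ge1/2$ and $\Theta\le12D^{-1/10}\lambda$. If $\pi<a$, then \eqref{eq:rare} and \eqref{eq:lambda} give
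\[
\Theta\le2\sqrt2\,\lambda\,(1+\pi D)/\sqrt D\le6D^{-1/10}\lambda. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:blocks}}
\label{app:blocks}

Blocks with $\beta_\ell=0$ can be merged into $B_0$. For $\ell\ge1$, put
\[
V_\ell=\frac{|\beta_\ell|}{2b},\qquad u_\ell(Q)=\frac{\beta_\ell^2\,\V[Z_\ell|Q]}{V_\ell},\qquad \mu_\ell(A)=\beta_\ell^2\,\E\V[Z_\ell|\X_A].
\]
The blocks remain independent given a box. If $i\in B_\ell$ is free in $Q$, then (M2) gives
\[
|\Cov[Y,X_i|Q]|=|\beta_\ell|\,|\Cov[Z_\ell,\psi_i(Z_\ell)|Q]|\ge|\beta_\ell|\,b\,\V[Z_\ell|Q].
\]
Hence $\Delta(Q,i)\ge u_\ell(Q)^2$. By the law of total variance, $u_\ell(Q_d)$ is a supermartingale. So Lemma~\ref{lem:offer} applies to $u_\ell$ and $\Gamma=A\cap B_\ell$. We need two further facts.

First, let $j\in A\cap B_\ell$ and $\kappa=\mu_\ell(A\setminus j)/V_\ell$. Apply the above inequality to the boxes that fix the binary variables of $U\setminus j$. Jensen's inequality and the monotonicity of $\mu_\ell$ give
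\begin{equation}\label{eq:incr}
R_*(U\setminus j)-R_*(U)\ge\kappa^2\qquad\text{whenever }j\in U\subset A.
\end{equation}
In particular, $\kappa\le1$.

Secondly, let $h_U=\E[Y|\X_U]$ and let $Q$ be a box on $U$. The variance of $h_U$ given $Q$ is a sum over the blocks. The term of block $\ell$ is at most $V_\ell u_\ell(Q)$, and it vanishes if $Q$ fixes all the variables of $U\cap B_\ell$. Therefore
\begin{equation}\label{eq:resid}
\V[h_U|Q]\le\sum_\ell V_\ell\,u_\ell(Q)\,\one\{\text{some }i\in U\cap B_\ell\text{ is free in }Q\}.
\end{equation}
With $U=A$, this gives $V_A(h_A)\le V$. The bound on $R(F_k)$ now follows from Theorem~\ref{th:step}.

Suppose that $j\in B_\ell$, $\ell\ge1$, is removed from $A=A_m$, with $m>k$. By Theorem~\ref{th:step} and \eqref{eq:incr},
\begin{equation}\label{eq:k1}
\kappa^2\le V^2/(\theta D)+4D/k+\xi .
\end{equation}
For a second bound, use the scheme of Appendix~\ref{app:offer}. If $j\notin U$, then $\hat I_j(T)=0$. If $j\in U$, apply Proposition~\ref{prop:basic} to the set $U$, together with \eqref{eq:devI}, \eqref{eq:devT} and \eqref{eq:incr}:
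\[
\hat I_j(T)\ge\kappa^2-\big(R(T^\circ)-R_*(U)\big)-10\eta2^D .
\]
The difference $R(T^\circ)-R_*(U)$ is the mean over $\X$ of $\V[h_U|Q_D]$. By \eqref{eq:resid} and Lemma~\ref{lem:offer},
\[
\E\hat I_j\ge\lambda\big(\kappa^2-18VD^{-1/10}-10\eta2^D\big).
\]
Since $j$ is removed, $\hat I_j\le4D/m$. With \eqref{eq:lambda} and \eqref{eq:bern}, this yields
\begin{equation}\label{eq:k2}
\kappa^2\le18VD^{-1/10}+4/\underline q_k+4D/k+\xi .
\end{equation}
If $q(m)=1$, then \eqref{eq:k2} is trivial because $\kappa\le1$.

Let $\varepsilon$ be the smaller of the bounds \eqref{eq:k1} and \eqref{eq:k2}. We have
\[
R_*(A_k)-R(f)=\sum_\ell\big(\mu_\ell(A_k)-\mu_\ell([p])\big).
\]
A block contained in $A_k$ contributes zero. For any other block, consider the last of its variables to be removed before $A_k$ is reached. For this variable $\kappa=\mu_\ell(A_k)/V_\ell$, so the block contributes at most $V_\ell\sqrt\varepsilon$. Summing over $\ell$ gives the result. We have used three events, each failing with probability at most $\delta/3$. \qed

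\subsection{Proof of Corollary~\ref{cor:gauss}}
\label{app:gauss}

Define $\mu_\ell$ and $\kappa$ as above, with $V_\ell=|\beta_\ell|/\sqrt c$. Gaussian conditioning gives
\[
R_*(A\setminus j)-R_*(A)\ge\Cov[Y,X_j|\X_{A\setminus j}]^2\ge\kappa^2 .
\]
In particular $\kappa\le1$, so we may assume that $2V^2\le D$. The coefficient of $X_j$ in $\E[Z_\ell|\X_A]$ is
\[
\frac{\sqrt{c_j}/(1-c_j)}{1+\sum_{i\in A\cap B_\ell}c_i/(1-c_i)} ,
\]
unless some $c_i$ in this sum equals one, in which case $\E[Z_\ell|\X_A]=X_i$. So $h_A=\E[Y|\X_A]$ is linear, with coefficients of $\ell_1$ norm at most $V$.

Clipping a standard Gaussian variable to $[-\tau,\tau]$ changes it by at most $2e^{-\tau^2/4}$ in $L^2$. Clip each predictor in $h_A$ at $\tau=\sqrt{2\log(2D)}$. The resulting additive function $h$ has total variation at most $2\tau V$, and $R(h)\le R_*(A)+2V^2/D\le2$.

Next clip $Y$ at $\tau'=\sqrt{2\log(2n/\delta)}$. With probability at least $1-\delta$, this leaves the sample unchanged. It changes $R(h)$ and each $R_*(A)$ by at most $Cn^{-1/2}$. The algorithm is unaffected by a rescaling of the response. Theorem~\ref{th:step} and Proposition~\ref{prop:kt}, applied to the clipped response divided by $\tau'$, therefore give
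\[
R_*(A_{m-1})-R_*(A_m)\le\frac{CV^2\log(2D)}{\theta D}+C\tau'^2\Big(\frac Dm+\xi\Big).
\]
We conclude as in the last paragraph of Appendix~\ref{app:blocks}. \qed

\subsection{Proof of Proposition~\ref{prop:last}}
\label{app:last}

We may assume that $\gamma\le1$, and then $\underline q_k\ge2$. Suppose that $j$ is the only variable of such a block in $A=A_m$, with $m>k$. Then $X_j$ is independent of $\X_{A\setminus j}$, and
\[
\E[Y|\X_A]=h(X_j)+g(\X_{A\setminus j}),
\]
where $h$ is centered and $|h|\le2$. The vectors $\X$ and $\X_{(j)}$ have the same law on $A$. Expanding the squares gives $I_j(T)=2\E[h(X_j)T(\X)]$.

Write $T^\circ$ as $\E Y$ plus the sum of its increments over the splits. Each increment is centered on its node, and $X_j$ is independent of $\X_{A\setminus j}$ given the node. So an increment contributes zero to $\E[h(X_j)T^\circ(\X)]$ if the split is on another variable, and it contributes its gain $G$ if the split is on $j$. By \eqref{eq:devI} and \eqref{eq:devT},
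\[
\hat I_j(T)\ge2\sum_{\text{splits on }j}G-14\eta2^D\one\{j\in U\}.
\]
If $j$ is free in $Q$, then $\Delta(Q,j)=\Delta(\R^p,j)\ge\gamma$. A split of such a node on $j$ has $G\ge\gamma P(Q)-18\eta$, by \eqref{eq:devG}. Lemma~\ref{lem:offer}, with $\Gamma=\{j\}$ and $u\equiv\sqrt\gamma$, gives
\[
\gamma\,\Pb[j\text{ is not free in }Q_D]\ge\lambda\big(\gamma-18D^{-1/10}\big).
\]
Therefore $\E\hat I_j\ge\lambda(2\gamma-36D^{-1/10}-50\eta2^D)$. By \eqref{eq:lambda}, \eqref{eq:bern} and the assumption on $\gamma$, we get $\hat I_j>4D/m$. So $j$ is not removed. \qed

\subsection{Proof of Proposition~\ref{prop:copies}}
\label{app:copies}

We work on the event of Lemma~\ref{lem:dev}, with $\eta<1/4$. The four values of $(Z_1,Z_2)$ then occur in every bootstrap sample. Let $B_\ell$ be the set of copies of $Z_\ell$. A path splits at most once on each group. So a tree has at most four leaves and at most two splits on $B_\ell$, and $\sum_{j\in B_\ell}|I_j(T)|\le4$.

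With probability at least $1-3\rho$, both groups are offered at the root and at its two children. Then $T(\X)=Y$, and each path splits on exactly one $j\in B_\ell$. Replacing this $X_j$ by an independent copy causes the loss $\beta_\ell^2$ with probability $1/2$, and no loss otherwise. Hence $\sum_{j\in B_\ell}I_j(T)=\beta_\ell^2/2$ for these trees.

Given the bootstrap sample, the law of the tree is invariant under relabeling of the copies. It follows that $|r_\ell\E I_j(T)-\beta_\ell^2/2|\le C\rho$, and that $T$ splits on $j$ with probability at most $2/r_\ell$. If it does not, $\hat I_j(T)=I_j(T)=0$. So \eqref{eq:devI} gives $r_\ell|\E\hat I_j(T)-\E I_j(T)|\le48\eta$, and $\E\hat I_j(T)^2\le32/r_\ell$. Bernstein's inequality and a union bound over $j$ complete the proof. \qed

\begin{thebibliography}{99}
\bibitem[Ambroise and McLachlan(2002)]{ambroise} C.~Ambroise and G.~McLachlan. Selection bias in gene extraction on the basis of microarray gene-expression data. \emph{Proc. Natl. Acad. Sci. USA}, 99, 2002.
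\bibitem[B\'enard et~al.(2022)]{benard} C.~B\'enard, S.~Da~Veiga and E.~Scornet. Mean decrease accuracy for random forests: inconsistency, and a practical solution via the Sobol-MDA. \emph{Biometrika}, 109, 2022.
\bibitem[Boucheron et~al.(2013)]{blm} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Breiman(2001)]{breiman} L.~Breiman. Random forests. \emph{Machine Learning}, 45, 2001.
\bibitem[Chi et~al.(2022)]{chi} C.-M.~Chi, P.~Vossler, Y.~Fan and J.~Lv. Asymptotic properties of high-dimensional random forests. \emph{Ann. Statist.}, 50, 2022.
\bibitem[Dasgupta et~al.(2019)]{dasgupta} S.~Dasgupta, Y.~Goldberg and M.~Kosorok. Feature elimination in kernel machines in moderately high dimensions. \emph{Ann. Statist.}, 47, 2019.
\bibitem[Gregorutti et~al.(2017)]{gms} B.~Gregorutti, B.~Michel and P.~Saint-Pierre. Correlation and variable importance in random forests. \emph{Statistics and Computing}, 27, 2017. arXiv:1310.5726.
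\bibitem[Guyon et~al.(2002)]{guyon} I.~Guyon, J.~Weston, S.~Barnhill and V.~Vapnik. Gene selection for cancer classification using support vector machines. \emph{Machine Learning}, 46, 2002.
\bibitem[Hooker et~al.(2021)]{hooker} G.~Hooker, L.~Mentch and S.~Zhou. Unrestricted permutation forces extrapolation. \emph{Statistics and Computing}, 31, 2021.
\bibitem[Klusowski and Tian(2024)]{kt} J.~Klusowski and P.~Tian. Large scale prediction with decision trees. \emph{J. Amer. Statist. Assoc.}, 119, 2024. arXiv:2104.13881.
\bibitem[Lei et~al.(2018)]{lei} J.~Lei, M.~G'Sell, A.~Rinaldo, R.~Tibshirani and L.~Wasserman. Distribution-free predictive inference for regression. \emph{J. Amer. Statist. Assoc.}, 113, 2018.
\bibitem[O'Donnell et~al.(2005)]{osss} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. In \emph{FOCS}, 2005.
\bibitem[Ramosaj and Pauly(2019)]{ramosaj} B.~Ramosaj and M.~Pauly. Asymptotic unbiasedness of the permutation importance measure in random forest models. arXiv:1912.03306, 2019.
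\bibitem[Svetnik et~al.(2004)]{svetnik} V.~Svetnik, A.~Liaw, C.~Tong and T.~Wang. Application of Breiman's random forest to modeling structure-activity relationships of pharmaceutical molecules. In \emph{Multiple Classifier Systems}, 2004.
\bibitem[Tolo\c{s}i and Lengauer(2011)]{tolosi} L.~Tolo\c{s}i and T.~Lengauer. Classification with correlated features: unreliability of feature ranking and solutions. \emph{Bioinformatics}, 27, 2011.
\bibitem[Xia and Yang(2023)]{xia} S.~Xia and Y.~Yang. A model-free feature selection technique of feature screening and random forest based recursive feature elimination. arXiv:2302.07449, 2023.
\end{thebibliography}

\end{document}
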